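# Manin's tree sums in every degree: asymptotics, log-concavity, and equivariant counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin determined the generating functions for the Betti numbers of $\overline M_{0,n}$ and of the Fulton–MacPherson spaces $X[n]$. We find the asymptotics of the individual even Betti numbers in all ranges of the degree, and do the same for the multiplicities of each representation $S^{(n-|\lambda|,\lambda)}$ with $\lambda$ fixed. These sequences are log-concave for large $n$ and asymptotically normal. This proves a conjecture of Choi and Kiem, and proves the Choi–Kiem–Lee log-concavity conjecture for $\overline M_{0,n}/S_n$ for all large $n$. We also give an exact tree sum for multiplicities of representations with the maximal number of rows. It disproves the two equivariant log-concavity conjectures of Choi, Kiem and Lee. For example, $H^*(\overline M_{0,440})$ is not equivariantly log-concave.

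## 1. Introduction

We consider three families of smooth projective $S_n$-varieties $Y_n$:

- **I.** $Y_n=\overline M_{0,n}$.
- **II.** $Y_n=\overline M_{0,n+1}$, with $S_n$ fixing the last marked point.
- **III.** $Y_n=X[n]$, for a connected smooth complex projective variety $X$ of dimension $d\ge1$.

Put $d=1$ in families I and II, and let $D=\dim Y_n$. Put $\alpha=5/2$ in family I and $\alpha=3/2$ otherwise. Let $\mathcal T_K$ be the set of isomorphism classes of trees with $K$ vertices, unrooted in family I and rooted otherwise. By Cayley's formula,
$$g_K:=\sum_{T\in\mathcal T_K}\frac1{|\operatorname{Aut}T|}=\frac{K^{K+1/2-\alpha}}{K!}.$$

### Previous results

Manin [Ma, Theorems 0.3.1 and 0.4.1] found functional equations for the Poincaré polynomials of these spaces, and recorded Zagier's asymptotic formula for $\chi(\overline M_{0,n})$. Getzler [Ge1, Ge2] made the equations equivariant; see also [CKL].

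For the Betti numbers of $\overline M_{0,n}$, asymptotics in fixed degree are in [ACM] and explicit formulas are in [AMN]. Choi and Kiem [CK1] proved asymptotic normality for $\overline M_{0,n}$ and $\mathbb P^1[n]$; see [CK2, CK3] for other curves and higher genus. Bérczi and Kiem [BK] proved real-rootedness, hence log-concavity, for $\overline M_{0,n}$ and $\mathbb P^1[n]$.

Real-rootedness fails in the generality considered here. The Poincaré polynomial of $\mathbb P^2[n]$ is divisible by $1+q+q^2$, and those of $\overline M_{0,n}/S_n$ are not ultra-log-concave [CKL]. For $\overline M_{0,n}/S_n$ and $\overline M_{0,n+1}/S_n$, Choi, Kiem and Lee [CKL] obtained asymptotics and log-concavity in each *fixed* degree as $n\to\infty$.

The following conjectures were proposed.

- **(C1)** [CKL, Conjecture 1.5] The sequence $H^{2k}(\overline M_{0,n})$ is strongly equivariantly log-concave. In particular, $H^{2k-2}\otimes H^{2k+2}$ embeds in $H^{2k}\otimes H^{2k}$ as an $S_n$-module.
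- **(C2)** [CKL, Conjecture 1.6] In families I and II, the multiplicities of each irreducible $S^\nu$ in $H^{2k}(Y_n)$ are log-concave in $k$.
- **(C3)** [CKL, Conjecture 1.8] The even Betti numbers of $\overline M_{0,n}/S_n$ and of $\overline M_{0,n+1}/S_n$ are log-concave.
- **(C4)** [CK1, Conjecture 5.2] The Betti numbers of these two quotients and of $\mathbb P^1[n]/S_n$ are asymptotically normal, with variances growing linearly at the same rate.

In [CKL], (C1) and (C2) were checked for $n\le25$, and (C3) for $n\le45$.

### New results

We treat two settings together.

- **Labelled.** Put $a_{n,k}=\dim H^{2k}(Y_n)/n!$, $\lambda=\emptyset$, $m=0$ and $R=\infty$.
- **Isotypic.** Fix a partition $\lambda$ with $m\ge0$ rows. Let $a_{n,k}$ be the multiplicity of $S^{(n-|\lambda|,\lambda)}$ in $H^{2k}(Y_n)$, and put $R=1$. For $\lambda=\emptyset$, these are the even Betti numbers of $Y_n/S_n$.

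Put $c_j=\sum_{i=1}^{d(j-1)-1}q^i$, and let $U(t,q)$ solve
$$U=t+\sum_{j\ge2}c_j\,h_j[U].$$
Here $h_j[U]$ means $U^j/j!$ in the labelled setting, and $[x^j]\exp\sum_i x^iU(t^i,q^i)/i$ in the isotypic setting. Let $\sigma(r)$ be the radius of convergence of $U(r,q)$ in $q$, and put $\mu(r)=-r\sigma'(r)/\sigma(r)$.

**Theorem 1.** Write $K=k+1$.

(a) For fixed $k$ and $n\to\infty$, in the labelled and isotypic settings respectively,
$$n!\,a_{n,k}\sim g_KK^n,\qquad a_{n,k}=\Big(\frac{g_K\,s_\lambda(1^k)}{k!}+o(1)\Big)n^k .$$

(b) There is $\rho\in(0,R)$ with $\sigma(\rho)=1$. On an interval $(r_0,R)$ containing $\rho$, the function $\mu$ is analytic, $\mu'>0$, $\mu(\rho)=2/d$, and $\mu(r)\to\infty$ as $r\to R$.

Suppose $k\to\infty$ and $k\le D/2+o(n)$, and define $r$ by $\mu(r)=n/K$. Then
$$a_{n,k}\sim \frac{\dim S^\lambda}{|\lambda|!}\,\big(\gamma(r)K\big)^{|\lambda|}\;\frac{A(r)}{\sqrt{2\pi r\mu'(r)}}\;\frac{r^{-n}\,\sigma(r)^{-K}}{K^{\alpha+1/2}}. \tag{1}$$
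The positive continuous functions $A$ and $\gamma$ are defined in Proposition 8.

The degrees above the middle are covered by Poincaré duality, $a_{n,k}=a_{n,D-k}$.

**Theorem 2.** Fix a family and a setting.

(a) For all sufficiently large $n$, we have $a_{n,k}>0$ for $m\le k\le D-m$, and
$$a_{n,k}^2\ge a_{n,k-1}\,a_{n,k+1}\qquad\text{for all } m<k<D-m.$$
In families I and II the remaining terms vanish, so the whole sequence is log-concave.

(b) Let $\xi_n$ take the value $k$ with probability proportional to $a_{n,k}$. Then $(\xi_n-D/2)/\sqrt n$ converges, in distribution and with all moments, to a centred normal law of variance
$$\varsigma^2=d^3\rho\,\mu'(\rho)/8>0.$$
This number depends only on $d$ and on whether the setting is labelled or isotypic.

Thus (C4) holds, and (C3) holds for all large $n$. Moreover, for every $X$, the even Betti numbers of $X[n]$ and of $X[n]/S_n$ are log-concave for large $n$. We do not compute the threshold, so (C3) remains open for finitely many $n$.

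The next theorem is exact. Let $\mathbb S_\nu$ denote the Schur functor.

**Theorem 3.** In families I and II, let $\nu\vdash n$ have exactly $K$ rows, each of length at least $3$. The multiplicity of $S^\nu$ in $H^{2K-2}(Y_n)$ is
$$\sum_{T\in\mathcal T_K}\dim\big(\mathbb S_\nu(\mathbb C^{\operatorname{Vert}T})\big)^{\operatorname{Aut}T}.$$

**Theorem 4.** Conjectures (C1) and (C2) are false. More precisely, the following hold in both families I and II.

(a) Let $K$ be odd and sufficiently large, and put $n=K^2-1$, $k=K-1$. The sign representation occurs more often in $H^{2k-2}(Y_n)\otimes H^{2k+2}(Y_n)$ than in $H^{2k}(Y_n)^{\otimes2}$. In family I this already holds for $K=21$, so
$$H^{38}(\overline M_{0,440})\otimes H^{42}(\overline M_{0,440})\not\hookrightarrow H^{40}(\overline M_{0,440})^{\otimes 2}.$$

(b) Fix a sufficiently large $K$. For all sufficiently large even $L$, the multiplicities of $S^{(L^K)}$ in $H^{2k}(Y_{KL})$ are not log-concave in $k$.

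In particular, the threshold in Theorem 2(a) cannot be independent of $\lambda$.

The analytic method builds on the Pólya–Otter treatment of unlabelled trees and on singularity analysis [Ot, FS, Dr]. The main additional work is to obtain estimates that stay uniform as $k/n\to0$. In the isotypic setting, the saddle point then approaches the unit circle, where poles accumulate.

## 2. The generating functions

We use symmetric functions over $\mathbb Q$, and plethysm with $p_j[q]=q^j$. Write $\operatorname{Exp}f=\sum_{j\ge0}h_j[f]=\exp\sum_{j\ge1}p_j[f]/j$. Define $U,V,E$ by
$$U=p_1+V,\qquad V=\sum_{j\ge2}c_j\,h_j[U],\qquad E=\operatorname{Exp}U. \tag{2}$$
Let
$$G=\sum_{n,k}\operatorname{ch}H^{2k}(Y_n)\,q^{k+1},\qquad G_K=[q^K]G,$$
where unstable moduli spaces count as points. We use the following known formulas:
$$\begin{aligned}
\text{I:}\quad&(1+q)G=(1+q+qp_1)\,qE-\tfrac12\big((qE)^2-p_2[qE]\big),\\
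\text{II:}\quad&G=qE,\\
\text{III:}\quad&G=q\cdot\big(\text{the part of }\operatorname{Exp}(e_XU)\text{ even in }u\big).
\end{aligned}\tag{3}$$
Here $q=u^2$, $p_j[u]=u^j$, and $e_X=\sum_i(-1)^i\dim H^i(X)\,u^i$.

Formulas I and II are [CKL, Theorem 1.3]. For III, summing Manin's strata equivariantly, as in [Ge2, §6], gives the signed character $\operatorname{Exp}(e_X\operatorname{Log}(1+\Phi))$, where $\operatorname{Log}$ is inverse to $\operatorname{Exp}$ and
$$\Phi=p_1+\frac{\operatorname{Exp}(q^d\operatorname{Log}(1+\Phi))-1-q^d\Phi}{q^d(q-1)}.$$
Substituting $1+\Phi=\operatorname{Exp}U$ gives (2). The specialization $p_1=t$, $p_j=0$ for $j\ge2$ recovers Manin's equations, our $q$ being his $q^2$.

We also use the following result of Faber and Pandharipande [FP, §4]; see [BM, (5.1)].

**Row bound.** Every irreducible constituent of $H^{2k}(\overline M_{0,n})$ has at most $k+1$ rows.

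By restriction from $S_{n+1}$, this also holds in family II. Together with duality, it gives the vanishing statement in Theorem 2(a).

Put $\omega=\operatorname{Exp}p_1$. For a permutation $\pi$, let $p_\pi$ be the product of power sums given by its cycle type.

**Lemma 5.** We have
$$G_K=\sum_{T\in\mathcal T_K}\frac1{|\operatorname{Aut}T|}\sum_{\pi\in\operatorname{Aut}T}p_\pi[\omega]+\mathcal E_K,$$
where $\operatorname{Aut}T$ acts on the vertices. The remainder $\mathcal E_K$ is a finite sum of terms $f\cdot p_\pi[\omega]$, with $\pi\in S_{K-i}$, $1\le i\le K$, and $f$ a symmetric function of degree at most $2i$.

*Proof.* For $i\ge1$, the power $q^i$ occurs in $c_j$ exactly when $j>1+i/d$. Hence
$$V=\frac{qE}{1-q}-\sum_{i\ge1}q^i\sum_{0\le j\le 1+i/d}h_j[p_1+V],\qquad qE=q\omega\operatorname{Exp}V. \tag{4}$$

Introduce variables $\zeta_j$ of weight $j$, with $p_i[\zeta_j]=\zeta_{ij}$, and give $q$ weight $1$. Consider power series in $q,\zeta_1,\zeta_2,\dots$ in which every monomial of $q$-degree $i$ has as coefficient a symmetric function of degree at most $2i$. They form a ring $\mathcal R$, stable under each $p_j[\,\cdot\,]$.

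Replace $q\omega$ by $\zeta_1$ in (4). Since $1+i/d\le2i$, induction on the weight gives a unique solution $V\in\mathcal R$ without constant term. Then (3) defines $G\in\mathcal R$. In family III this uses that the coefficient of $u^{2i}$ in $\operatorname{Exp}((e_X-1)p_1)$ has degree at most $2i$.

Modulo $q$, we get $V=\zeta_1\operatorname{Exp}V$. We also get $G=V$ in families II and III, and $G=V-\frac12(V^2-p_2[V])$ in family I. These are Pólya's and Otter's equations for the cycle index series of rooted and unrooted trees [BLL, §4.1]. Substituting $\zeta_j=q^jp_j[\omega]$ proves the lemma. ∎

## 3. The exact formula and the counterexamples

View $\pi\in S_M$ as a permutation matrix. Cauchy's identity gives
$$p_\pi[\omega]=\prod_i\det(1-x_i\pi)^{-1}=\sum_\nu s_\nu(\pi)\,s_\nu, \tag{5}$$
where $s_\nu(\pi)$ is the trace of $\pi$ on $\mathbb S_\nu(\mathbb C^M)$. Only partitions with at most $M$ rows occur.

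### Proof of Theorem 3

Consider a term $f\cdot p_\pi[\omega]$ of $\mathcal E_K$, with $\pi\in S_{K-i}$. By (5) and the Littlewood–Richardson rule, each of its Schur constituents has at most $2i$ boxes below row $K-i$. The partition $\nu$ has at least $3i$ such boxes, so $\mathcal E_K$ does not contribute. Averaging (5) over each $\operatorname{Aut}T$ gives the formula. ∎

### Proof of Theorem 4(a)

Put $\tau_K=|\mathcal T_K|$, and let $K\ge5$ be odd. The multiplicity of the sign representation in $W\otimes W'$ is
$$\sum_\nu[W:S^\nu]\,[W':S^{\nu'}],$$
where $\nu'$ is the conjugate partition.

For $H^{2k-2}\otimes H^{2k+2}$, the row bound forces $\nu$ to have at most $K-1$ rows and at most $K+1$ columns. Since $n=(K-1)(K+1)$, it is the full rectangle. The Schur modules in Theorem 3 for $\nu$ and $\nu'$ are $\det^{K+1}$ and $\det^{K-1}$. Both are trivial on permutation matrices. So the sign representation has multiplicity
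$$\tau_{K-1}\,\tau_{K+1}. \tag{6}$$

For $H^{2k}\otimes H^{2k}$, the partition $\nu$ fits in a $K\times K$ square. Thus $\nu=\nu'=(K^{K-1},K-1)$. The Schur module is $\det^K\otimes(\mathbb C^K)^*$, which restricts to $\operatorname{sgn}\otimes\,\mathbb C^{\operatorname{Vert}T}$. By Frobenius reciprocity, the dimension of its invariants is the number of vertex orbits whose stabilizers contain only even permutations.

Let $b_K$ be the number of rooted trees on $K$ vertices with no odd automorphism, and put $B(x)=\sum b_Kx^K$. A tree with an ordered pair of marked vertices is a sequence of rooted trees along the path joining them. Hence the multiplicity of the sign representation in $H^{2k}\otimes H^{2k}$ is
$$b_K^2\ \text{ in family I},\qquad \Big([x^K]\frac{B}{1-B}\Big)^2\ \text{ in family II}. \tag{7}$$

A rooted tree has no odd automorphism exactly when its branches at the root have none and no branch of odd size is repeated. Therefore
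$$B(x)=x\prod_{j\text{ odd}}(1+x^j)^{b_j}\prod_{j\text{ even}}(1-x^j)^{-b_j}. \tag{8}$$
This gives the following values of $b_1,\dots,b_{21}$ (OEIS A045648):

$1,\ 1,\ 1,\ 2,\ 4,\ 8,\ 16,\ 34,\ 75,\ 166,\ 370,\ 841,\ 1937,\ 4488,\ 10470,\ 24617,\ 58237,\ 138435,\ 330563,\ 792745,\ 1908379.$

The numbers of unrooted trees are $\tau_{20}=823065$ and $\tau_{22}=5623756$ (OEIS A000055). Thus
$$\tau_{20}\tau_{22}>4.6\cdot10^{12}>3.7\cdot10^{12}>b_{21}^2,$$
which proves the assertion for $\overline M_{0,440}$.

For large $K$, we show that $B(x)<1$ for some $x>1/e$. For $x>0$, the function
$$\delta(x)=x-\log(1+x)-\frac{x^2}{2(1+x)}=\int_0^x\Big(\frac{z}{1+z}-\frac z{1+x}\Big)dz$$
is positive. So we can choose $x\in(1/e,1)$ with $xe^{1-\delta(x)}<1$.

Put $B_N=\sum_{j\le N}b_jx^j$, and suppose $B_N\le1$, as holds for $N=1$. Only the factors with $j\le N$ in (8) affect $B_{N+1}$. Keep the factor $j=1$. For the others use $\log(1+z)\le z$ and $-\log(1-z)\le z+z^2/(2(1-z))$. This gives
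$$\log\frac{B_{N+1}}x\le B_N-x+\log(1+x)+\frac{x^2(B_N-x)}{2(1-x^2)}\le1-\delta(x).$$
By induction, $B(x)\le xe^{1-\delta(x)}<1$.

Both numbers in (7) are therefore $O(x^{-2K})$. Since $\tau_K\ge g_K=e^{K+o(K)}$ and $1/x<e$, the number (6) is larger for all large $K$. ∎

### Proof of Theorem 4(b)

Let $\nu=(L^K)$, with $L\ge4$ even, and let $m_M$ be the coefficient of $s_\nu$ in $G_M$. Theorem 3 gives $m_K=\tau_K$. We claim that, for fixed $M>K$,
$$m_M\sim g_M\,s_\nu(1^M)\qquad(L\to\infty). \tag{9}$$

By Weyl's dimension formula, $s_\nu(1^M)\asymp L^{K(M-K)}$. The contribution of $\mathcal E_M$ is a linear combination, with boundedly many terms and bounded coefficients, of traces $s_{\nu^-}(\pi)$. Here $\nu^-$ arises from $\nu$ by removing boundedly many boxes, and $\pi$ has size at most $M-1$. Each trace is bounded in modulus by $s_{\nu^-}(1^{M-1})=O(L^{K(M-1-K)})$, so this contribution is negligible.

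Now let $1\ne\pi\in S_M$, and put $w=e_1\wedge\dots\wedge e_K$. The unit vector $w^{\otimes L}$ generates a copy of $\mathbb S_\nu(\mathbb C^M)$. By Schur's lemma,
$$\frac{s_\nu(\pi)}{s_\nu(1^M)}=\int_{\mathrm U(M)}\langle\pi gw,gw\rangle^L\,dg .$$
The inner product has modulus less than $1$ unless $\pi$ preserves the $K$-plane represented by $gw$. As $\pi$ is not scalar, this happens only on a set of measure zero. The integral therefore tends to $0$. Only identity automorphisms contribute to the leading term in Lemma 5, which proves (9).

Weyl's formula gives $s_\nu(1^{K+1})\sim L^K/K!$ and $s_\nu(1^{K+2})\sim L^{2K}/(K!\,(K+1)!)$. Hence
$$\lim_{L\to\infty}\frac{m_K\,m_{K+2}}{m_{K+1}^2}=\frac{\tau_K\,g_{K+2}}{(K+1)\,g_{K+1}^2}.$$
Otter [Ot] proved that $\tau_K^{1/K}\to2.955\ldots$ for both rooted and unrooted trees, whereas $g_K^{1/K}\to e$. The limit thus exceeds $1$ for all large $K$. ∎

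## 4. Fixed degree

From now on we specialize the symmetric functions. In the labelled setting, put $p_1=t$ and $p_j=0$ for $j\ge2$. In the isotypic setting, evaluate on the alphabet $(t,ty_1,\dots,ty_m)$. Respectively,
$$\omega=e^t,\qquad \omega(t,y)=\frac1{(1-t)\prod_i(1-ty_i)}.$$
We omit the argument $y$ when it is zero or absent. By Frobenius' character formula, in both settings
$$a_{n,K-1}=[t^ny^\lambda]\,\Delta(y)\,G_K(t,y),\qquad \Delta(y)=\prod_i(1-y_i)\prod_{i<j}\Big(1-\frac{y_j}{y_i}\Big). \tag{10}$$

**Proof of Theorem 1(a).** In Lemma 5, the identity automorphisms contribute $g_K\omega^K$. Every other term involves a permutation with fewer than $K$ cycles.

In the labelled setting, these other terms are polynomials times $e^{jt}$ with $j<K$. This gives the first formula.

In the isotypic setting, multiply by $\Delta$ and extract $[y^\lambda]$. The other terms become rational functions of $t$, whose poles are roots of unity and have order less than $K$. The main term becomes $g_K(1-t)^{-K}$ times a polynomial whose value at $t=1$ is
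$$[y^\lambda]\prod_i(1-y_i)^{-k}\prod_{i<j}(1-y_j/y_i)=s_\lambda(1^k).$$
This gives the second formula. ∎

**Theorem 2(a) for fixed $k$.** The labelled case follows from $(k+1)^2>k(k+2)$.

In the isotypic case, the hook-content formula shows that $s_\lambda(1^k)$ is positive and log-concave for $k\ge m$. The numbers $\beta_k=g_{k+1}/k!$ satisfy
$$\frac{\beta_k^2}{\beta_{k-1}\beta_{k+1}}=\Big(\frac{(k+1)^2}{k(k+2)}\Big)^{k+3/2-\alpha}.$$
This proves the inequality for fixed $k>m$ and large $n$, except in family I with $k=1$ and $\lambda=\emptyset$.

In that case put $\omega_2=(1-t^2)^{-1}$. Equation (2) gives
$$V=qt^3\omega+q^2t^4\omega^2+\cdots,\qquad E=\omega+qt^3\omega^2+q^2(t^4\omega^3+t^6\omega^2\omega_2)+\cdots.$$
Then (3) gives $G_1=\omega$, $G_2=t^4\omega\omega_2$ and $G_3=t^5\omega^2\omega_2$. So
$$a_{n,0}=1,\qquad a_{n,1}=\lfloor(n-2)/2\rfloor,\qquad a_{n,2}=\lfloor(n-3)^2/4\rfloor,$$
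and the inequality holds here too.

## 5. The critical curve

Write $U_j=p_j[U]$. For $j\ge2$, this is $0$ in the labelled setting and $U(t^j,y^j,q^j)$ in the isotypic setting.

Expand $\sum c_jh_j[U]$ in $U_1,U_2,\dots$. Replace $U_1$ by $p_1+v$, and keep $U_2,U_3,\dots$ as known series. Call the result $H(v,t,y,q)$. The same substitution in (3) defines $\widehat G(v,t,y,q)$. Thus
$$V=H(V,t,y,q),\qquad G=\widehat G(V,t,y,q).$$
The series $H$ is divisible by $q$ and has nonnegative coefficients. Coefficientwise, it dominates
$$q(p_1+v)^3/6+(q+q^2)(p_1+v)^4/24. \tag{11}$$

We need four bounds for nonnegative arguments.

**(B1)** If $V$ is finite, then $V\le\sqrt{6/q}$. Indeed, $V\ge qV^3/6$ by (11).

**(B2)** For $b\ge1$, we have $U(t,bq)\le U(b^dt,q)$. To see this, note that $c_j(q)=q^{d(j-1)}c_j(1/q)$. Induction in (2) then gives
$$U(t,q)=q^{-d}\,U(q^dt,1/q). \tag{12}$$
So $[t^n]U$ has degree at most $d(n-1)$ in $q$.

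**(B3)** We have $U(t,y,q)\le U(t(1+\sum y_i),q)$. By (2), the graded pieces of $U$ are characters of permutation representations. The coefficient of a monomial counts the orbits of the corresponding Young subgroup. This is at most the index of that subgroup times the number of $S_n$-orbits.

**(B4)** If $t<R$, $y_i\le1$ and $q\,\omega(t,y)\le1/8$, then $V\le4q\omega$. Iterate (2), starting from $V^{(0)}=0$. The iterates converge coefficientwise to $V$ and are divisible by $q$. If $V^{(i)}\le1$ at the given point, then $p_j[V^{(i)}]\le q^{j-1}$ there. Since $q\le1/8$,
$$V^{(i+1)}\le\frac{q\omega}{1-q}\operatorname{Exp}V^{(i)}\le\tfrac87e^{8/7}q\omega\le4q\omega\le1.$$

Let $\rho$ be the radius of convergence of $V(t,1)$. By (B4) and (B2), $\rho>0$. Also $V(t,1)\ge\sum_{j\ge3}h_j$, which is unbounded as $t\to R$. So (B1) gives $\rho<R$.

**Lemma 6.** We have $\sigma(\rho)=1$. Let $\rho\le r<R$, put $s=\sigma(r)$, and let
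$$\mathcal P=\{|t|\le r,\ y=0,\ |q|\le s\}.$$

1. $H$ and $(1+q)\widehat G$ are holomorphic for all $v$ and all $(t,y,q)$ near $\mathcal P$.
2. The value $v_0=V(r,s)$ is finite. At $(v_0,r,0,s)$ we have $H=v_0$ and $H_v=1$.
3. At every point of $\mathcal P$ other than $(r,0,s)$, we have $|H_v(V,t,y,q)|<1$, and $V$ and $G$ continue holomorphically to a neighbourhood.

*Proof.* For $r>\rho$, we have $0<\sigma(r)\le1$, using (B4). For $r=\rho$, take $s=1$ for now. In both cases, $V(r',s')$ is finite when $r'<r$ and $s'<s$, and infinite when $r'>r$ and $s'>s$.

(1) In the labelled setting the functions are entire. In the isotypic setting, choose $b\in(1,2)$ so close to $1$ that $r_1=b^{2+2d}r$ satisfies $r_1^2<r$ and $b^dr_1<1$. Suppose $|t|\le br$, $|q|\le bs$ and $\sum|y_i|\le b-1$. By (B3) and (B2),
$$|U_j|\le U(r_1^j,s/b)=O(r_1^j)\qquad(j\ge2).$$
So $\sum_jh_j[U]x^j$ converges for $|x|<1/r_1$, whatever the value of $v$. Since $c_j=O(jb^{dj})$ and $e_X(u^j)=O(b^{dj})$, the defining series converge locally uniformly.

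(2) Finiteness follows from (B1) and monotone convergence, and then $H=v_0$. For $q<s$ we have
$$V_q(1-H_v)=H_q>0. \tag{13}$$
Hence $H_v\le1$ at $q=s$.

Suppose $H_v<1$ there. Then $H(v_1,r,s)<v_1$ for some $v_1>v_0$. This inequality persists at some $r'>r$, $s'>s$. Iterating $v\mapsto H(v,r',s')$ from $0$ gives $V(r',s')\le v_1$, a contradiction. So $H_v=1$.

By (13), $V_q\to\infty$ as $q\to s$. In particular, $\sigma(\rho)=1$.

(3) The series $V$ contains the monomials $qt^3$, $qt^4$ and $q^2t^4$. Hence $|V|<v_0$ at every other point of $\mathcal P$, and so $|H_v|<1$ there. The implicit function theorem continues $V$, and hence $G$, apart from a possible pole at $q=-1$ in family I when $s=1$.

This pole is removable. Indeed, $(1+q)G$ is holomorphic near $\{|t|\le r,\ y=0,\ q=-1\}$. It vanishes on $q=-1$ for small $t$, because each $[t^n]G$ is a polynomial in $q$. By the identity theorem, it vanishes on $q=-1$ near this whole set. ∎

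We use the standard square-root lemma in the following form, which allows perturbations (compare [Dr, §2.2]).

**Lemma 7.** Let $f_*(v,\zeta)$ be holomorphic near $\{|v|\le v_*,\ |\zeta|\le\zeta_*\}$, with $f_*(v,0)=0$. Suppose that the solution of $v=f_*(v,\zeta)$ through the origin is holomorphic for $|\zeta|<\zeta_*$, and is continuous with $|v|\le v_*$ on the closed disc. Suppose that $\partial_vf_*\ne1$ along this solution except at $(v_*,\zeta_*)$, where
$$\partial_vf_*=1,\qquad \partial_v^2f_*\cdot\partial_\zeta f_*\neq0.$$
Then there is $c>0$ such that the following hold for every holomorphic $f$ with $f(v,0)=0$ that is uniformly close enough to $f_*$.

- The system $f=v$, $f_v=1$ has a unique solution $(v_c,\zeta_c)$ near $(v_*,\zeta_*)$.
- The solution of $v=f(v,\zeta)$ continues to the slit disc $\{|\zeta|<(1+c)|\zeta_c|\}\setminus\zeta_c[1,\infty)$, where it is uniformly bounded.
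- Near $\zeta_c$, it is a holomorphic function of $w=(1-\zeta/\zeta_c)^{1/2}$ on a fixed disc, with nonzero linear coefficient.

These data depend continuously on $f$, and holomorphically on holomorphic parameters.

*Proof.* At the limit point, the Jacobian of the system is $\pm f_{vv}f_\zeta\ne0$. This gives $(v_c,\zeta_c)$. Since $f_\zeta\neq0$, the curve $v=f$ is locally a graph $\zeta=\zeta(v)$, with a nondegenerate critical point at $v_c$. So $w$ is a local coordinate on it.

On the closed disc with a small neighbourhood of $\zeta_*$ removed, the implicit function theorem and compactness continue the unperturbed solution, uniformly in $f$. On the overlap, the two descriptions agree by local uniqueness. ∎

## 6. Uniform estimates for $G_K$

Put $\ell=1$ in the labelled setting and $\ell=1-r$ in the isotypic setting. Write $t=re^{\ell z}$.

**Proposition 8.** The assertions about $\mu$ in Theorem 1(b) hold. Moreover, let $r_*\in[\rho,R]$. For every sufficiently small $\varepsilon>0$ there are $\delta,c>0$ such that the following hold uniformly for $r<R$ close to $r_*$, for $|y_i|\le\delta$, and for large $K$.

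(a) For $|z|\le2\varepsilon$,
$$G_K(t,y)=\sigma(r)^{-K}K^{-\alpha}e^{K\psi_r(z,y)}\Big(A_r(z,y)+\frac{\tilde A_r(z,y)}K+O(K^{-2})\Big),$$
where
$$\psi_r(z,y)=\ell\mu(r)\big(z+\chi_r(z)\big)+\kappa_r(z,y).$$
The functions $A_r,\tilde A_r,\chi_r,\kappa_r$ are holomorphic and converge uniformly as $r\to r_*$. We have $\chi_r(0)=\chi_r'(0)=0$, $\kappa_r(z,0)=0$ and $\ell\mu(r)\ge c$. The numbers
$$A(r):=A_r(0,0),\qquad \gamma(r):=\partial_{y_i}\kappa_r(0,0),\qquad \chi_r''(0)=\frac{\ell r\mu'(r)}{\mu(r)}$$
have positive limits. (By symmetry $\gamma$ does not depend on $i$. If $m=0$, put $\gamma=1$.)

(b) We have
$$\int_{\varepsilon\le|\theta|\le\pi/\ell}\big|G_K(re^{i\ell\theta},y)\big|\,d\theta=O\big(\sigma(r)^{-K}e^{-cK\ell\mu(r)}\big).$$

*Proof.* We first record an identity for family I. There $c_2=0$ and $c_{j+1}=q+qc_j$. Since $\partial_vh_j[U]=h_{j-1}[U]$, we get $H_v=q(E-1-p_1-v)+qH$. On the solution $v=V$, this gives
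$$J:=1-H_v=1+q+qp_1-qE.$$
So (3) becomes
$$G=\frac{(1+q+qp_1)^2+p_2[qE]-J^2}{2(1+q)}. \tag{14}$$
Only the term $J^2$ involves $v$.

**Case 1: $r_*<R$.**

*Expansion.* By Lemma 6, we can apply Lemma 7 with $\zeta=q$ and parameters $(t,y)$ near $(r_*,0)$. We obtain a holomorphic singular point $q=\sigma(t,y)$. For real $t$ and $y=0$, it is the radius of convergence $\sigma(t)$. Near this point, $G$ is a convergent power series in $w=(1-q/\sigma(t,y))^{1/2}$.

In families II and III, its coefficient of $w$ is nonzero at $(r_*,0)$, because $\widehat G_v\ge q$ on the solution at positive arguments. In family II this is clear from $\widehat G_v=qE$. In family III, $\widehat G_v/q$ is the even part of $e_X\operatorname{Exp}(e_XU)$. After substituting $u\mapsto-u$, both factors have nonnegative coefficients and constant term $1$.

In family I, we have $J=O(w)$. By (14), the coefficient of $w$ in $G$ vanishes for all values of the parameters. By (13),
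$$\frac{d}{dq}J^2=-2\big(H_{vv}H_q+(1-H_v)H_{vq}\big).$$
The coefficient of $w$ on the right is $-2H_{vvv}H_q\cdot[w]V$. This is nonzero at $(r_*,0)$ by (11). So the coefficient of $w^3$ in $G$ is nonzero.

In all families, the first odd power in $G$ is therefore $w^{2\alpha-2}$. We now use the transfer theorem [FS, §§VI.2–VI.3]. For odd $i$, the coefficient of $x^K$ in $(1-x)^{i/2}$ is $K^{-1-i/2}$ times an asymptotic series in $1/K$ with nonzero constant term. A remainder that is uniformly $O(|1-x|^{\alpha+1})$ on a fixed slit disc has coefficients uniformly $O(K^{-\alpha-2})$.

This gives the expansion in (a), with
$$\psi_r=\log\frac{\sigma(r)}{\sigma(t,y)}.$$
Since $\partial_z\psi_r(0,0)=\ell\mu(r)$, the stated decomposition defines $\chi_r$ and $\kappa_r$. The number $A(r_*)$ is nonzero, and it is positive because $G$ has nonnegative coefficients.

*Positivity.* Differentiating the critical equations gives
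$$\mu=\frac{tH_t}{qH_q}>0,\qquad \gamma=\frac{H_{y_i}}{qH_q}>0.$$
To prove $\mu'>0$, consider
$$\mathcal L(x_1,x_2,x_3)=e^{-x_1}H(e^{x_1},e^{x_2},0,e^{x_3}).$$
It is a positive combination of exponentials of linear forms. By (11), these include the three independent forms with coefficient vectors $(-1,3,1)$, $(-1,4,1)$ and $(-1,4,2)$. So its Hessian is positive definite.

On the critical curve, parametrized by $x_2=\log r$, we have $\mathcal L=1$, $\mathcal L_{x_1}=0$ and $x_3=\log\sigma(r)$. Differentiating $\mathcal L=1$ twice gives
$$\operatorname{Hess}\mathcal L\,(x_1',1,x_3')+\mathcal L_{x_3}\,x_3''=0.$$
Hence $r\mu'(r)=-x_3''>0$. By continuity, these conclusions extend slightly below $\rho$.

By (12), near $(\rho,1)$ the curve $q=\sigma(t)$ is invariant under $(t,q)\mapsto(q^dt,1/q)$. In logarithmic coordinates, this map sends the tangent vector $(1,-\mu)$ to $(1-d\mu,\mu)$. These vectors are parallel, so $\mu(\rho)=2/d$.

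*The remaining arc.* By Lemma 6(3) and compactness, $G$ is holomorphic and bounded on $|q|\le(1+c')\sigma(r)$ for some $c'>0$, uniformly for the arguments in (b). Cauchy's estimate proves (b), since $\ell\mu(r)$ is bounded.

**Case 2: $r_*=R$.**

Put $\Omega=\omega(r)$, which tends to infinity, and $\zeta=q\,\omega(t,y)$. For a fixed constant $C$, consider the region where $|v|\le2$, $|\zeta|\le1$, and
$$\begin{aligned}
&|t|\le2r,\quad |q|\le C\Omega^{-1/3}&&\text{(labelled)},\\
&|t|\le\tfrac{1+r}2,\quad|y_i|\le\tfrac14,\quad|q|\le C\Omega^{-2/3}&&\text{(isotypic)}.
\end{aligned}$$
We claim that, uniformly on this region,
$$H=\zeta e^v+o(1),\qquad \widehat G=\begin{cases}\zeta e^v-\frac12\zeta^2e^{2v}+o(1)&\text{in family I},\\ \zeta e^v+o(1)&\text{otherwise.}\end{cases} \tag{15}$$

In the isotypic setting, $\omega(|t|,|y|)=O(\Omega)$ and $|q|^2\Omega\to0$. So (B4) gives $p_j[V]=O(|q|^j\Omega)$ for $j\ge2$. In the labelled setting these terms vanish. Thus in both settings
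$$qE=\zeta\exp\Big(v+\sum_{j\ge2}\frac{p_j[V]}j\Big)=\zeta e^v+o(1),\qquad p_2[qE]=o(1).$$

All the $U_j$, including $U_1=p_1+v$, are bounded by some $M\ge1$ with $M=O(1+r)$. Hence $|h_j[U]|\le M^j$. The double sum in (4) is then $O(|q|M^2)=o(1)$. Also $qp_1=o(1)$ and
$$\operatorname{Exp}((e_X-1)U)=\exp O(|q|^{1/2}M)=1+o(1).$$
These estimates prove (15). They also show that the functions are holomorphic in the region.

*Part (a).* Let $|z|,|y_i|\le1/4$. In the labelled setting, $|\omega(t)|\ge\Omega^{1/2}$. In the isotypic setting, $1-t=\ell(1-z)+O(\ell^2)$, so $|\omega(t,y)|\asymp\Omega$. In both cases the whole disc $|\zeta|\le1$ lies in our region.

Apply Lemma 7 with $f_*=\zeta e^v$. Its solution is Cayley's tree function, with critical point $(1,1/e)$. We find
$$\sigma(t,y)=\frac{e^{-1}+o(1)}{\omega(t,y)}. \tag{16}$$
By (15), the limit of $G$ is $\sum_Kg_K\zeta^K$, and $g_K\sim e^KK^{-\alpha}/\sqrt{2\pi}$. In family I, the coefficient of $w$ vanishes exactly for every $r$, again by (14). The transfer theorem gives the expansion in (a), with $A_r\to1/\sqrt{2\pi}$.

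By (16), in the labelled and isotypic settings respectively,
$$\psi_r=r(e^z-1)+o(1),\qquad \psi_r=-\log(1-z)-\sum_i\log(1-y_i)+o(1).$$
The errors are holomorphic, so they may be differentiated. Respectively, we get $\ell\mu=r+o(1)$ and $\ell\mu=1+o(1)$. In particular, $\mu\to\infty$.

The limit of $\chi_r$ is $e^z-1-z$ or $-\log(1-z)-z$, and the limit of $\kappa_r$ is $-\sum_i\log(1-y_i)$. Thus $\chi_r''(0)\to1$ and $\gamma(r)\to1$.

*Part (b).* Let $t=re^{i\ell\theta}$ with $\varepsilon\le|\theta|\le\pi/\ell$, and put $\Theta=\Omega/|\omega(t)|$. For some $c'>0$, in the two settings respectively,
$$e^{c'r}\le\Theta\le\Omega^2,\qquad (1+c'\theta^2)^{1/2}\le\Theta\le2\Omega. \tag{17}$$
On the disc $|q|\le\sigma(r)\Theta^{1/3}$, equation (16) gives
$$|\zeta|\le(e^{-1}+o(1))\,\Theta^{-2/3}(1-\delta)^{-m}\le(1-c'')/e$$
for some $c''>0$, provided $\delta$ is small. By (17), this disc lies in the region where (15) holds. So $|H|<1$ for $|v|\le1$.

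By Rouché's theorem, $v=H$ has exactly one root in $|v|<1$. This root is holomorphic in $q$ and continues $V$. Hence $G$ is holomorphic and bounded on the disc, and
$$|G_K(t,y)|=O\big(\sigma(r)^{-K}\Theta^{-K/3}\big).$$
Integrating, and using the lower bounds in (17), proves (b). ∎

## 7. Completion of the proofs

Take a sequence of pairs $(n,k)$ with $K=k+1\to\infty$ and $k\le D/2+o(n)$. Since $D=dn+O(1)$, the equation $\mu(r)=n/K$ eventually has a solution. All limit points of $r$ lie in $[\rho,R]$. It suffices to treat subsequences on which $r\to r_*$.

Put $N=n\ell=K\ell\mu(r)$, so that $N\ge cK\to\infty$. Let $A_*$, $\gamma_*$ and $b_*$ be the positive limits of $A(r)$, $\gamma(r)$ and $\chi_r''(0)$. Choose $\varepsilon$ so small that $\operatorname{Re}\chi_r(i\theta)\le-b_*\theta^2/4$ for $|\theta|\le\varepsilon$.

We evaluate (10) for the three degrees $k+j$, $j\in\{-1,0,1\}$, on the *same* contour:
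$$t=re^{i\ell x/\sqrt N},\qquad y=\eta/K,\qquad|\eta_1|=\dots=|\eta_m|=1.$$
Let $d\eta$ be normalized Haar measure. Proposition 8 gives
$$a_{n,k+j}=C_j\big(I_j+O(K^{-2})\big),\qquad C_j=\frac{\ell K^{|\lambda|}}{2\pi\sqrt N}\,\frac{r^{-n}\sigma(r)^{-K-j}}{(K+j)^{\alpha}}, \tag{18}$$
where
$$I_j=\int_{|x|\le\varepsilon\sqrt N}\int e^{j\psi_r}\,W\,d\eta\,dx,\qquad W=e^{N\chi_r+K\kappa_r}\Big(A_r+\frac{\tilde A_r}K\Big)\Delta(\eta/K)\,\eta^{-\lambda}.$$
All functions are evaluated at $(z,y)=(ix/\sqrt N,\eta/K)$.

To justify the error term, put $h=\sqrt N/K$. On the domain of integration, $K\kappa_r=O(1)$ and
$$\psi_r=ihx+O\big((1+x^2)/K\big). \tag{19}$$
So the exponential factors are bounded by a constant times $e^{-b_*x^2/8}$ for large $K$. The error in Proposition 8(a), and the replacement of $\tilde A_r/(K+j)$ by $\tilde A_r/K$, therefore each contribute $O(K^{-2})$. The remaining arc contributes $O(\sqrt NK^\alpha e^{-cN/2})$, which is also $O(K^{-2})$.

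### Proof of Theorem 1(b)

Pointwise,
$$W\to W_*=A_*\,e^{-b_*x^2/2}\;e^{\gamma_*\sum_i\eta_i}\,\eta^{-\lambda}\prod_{i<j}(1-\eta_j/\eta_i).$$
Dominated convergence and Frobenius' formula give
$$I_0\to I_*=A_*\sqrt{\frac{2\pi}{b_*}}\;\frac{\gamma_*^{|\lambda|}\dim S^\lambda}{|\lambda|!}>0.$$
Since $N\chi_r''(0)=K\ell^2r\mu'(r)$, equation (18) with $j=0$ is (1). ∎

### Proof of Theorem 2(a)

Suppose the assertion fails for pairs $(n,k)$ with $n\to\infty$. By duality, we may assume $k\le D/2$. Section 4 excludes subsequences with $k$ constant, so $k\to\infty$. Positivity then follows from (1).

For the inequality, pass to a subsequence with $r\to r_*$ and $h\to h_*\in[0,\infty]$. Note that $C_{-1}C_1=C_0^2(1+O(K^{-2}))$.

First suppose $h_*>0$. By (19) and dominated convergence,
$$I_{\pm1}=\iint e^{\pm ihx}\,W_*\,d\eta\,dx+o(1)=I_*e^{-h^2/(2b_*)}+o(1).$$
Hence $a_{n,k-1}a_{n,k+1}/a_{n,k}^2\to e^{-h_*^2/b_*}<1$, a contradiction.

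Now suppose $h_*=0$. By (19), $\psi_r/h=ix+O((1+x^2)/\sqrt N)$. Dominated convergence gives
$$\frac{I_{\pm1}-I_0}{h}\to\pm\iint ix\,W_*=0,\qquad \frac{I_1+I_{-1}-2I_0}{h^2}\to-\iint x^2\,W_*=-\frac{I_*}{b_*}.$$
Therefore
$$I_0^2-I_1I_{-1}=-I_0(I_1+I_{-1}-2I_0)-(I_1-I_0)(I_{-1}-I_0)\sim\frac{h^2I_*^2}{b_*}.$$
The errors in (18) and in $C_{-1}C_1/C_0^2$ are $O(K^{-2})$. This is $o(h^2)$, because $h^2=N/K^2$ and $N\to\infty$. So $a_{n,k}^2>a_{n,k-1}a_{n,k+1}$ eventually, again a contradiction. ∎

### Proof of Theorem 2(b)

Write the exponential factor in (1) as $r^{-n}\sigma(r)^{-K}=e^{n\phi(K/n)}$, where
$$\phi\big(1/\mu(r)\big)=-\log r-\frac{\log\sigma(r)}{\mu(r)}.$$
Differentiation gives $\phi'=-\log\sigma(r)$ and $\phi''=-\mu(r)^3/(r\mu'(r))$. In particular, $\phi'(d/2)=0$ and $\phi''(d/2)=-\varsigma^{-2}$.

Put $x=(k-D/2)/\sqrt n$. By (1) and Taylor's formula, uniformly for bounded $x$,
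$$\frac{a_{n,k}}{a_{n,\lfloor D/2\rfloor}}=e^{-x^2/(2\varsigma^2)}+o(1). \tag{20}$$

By symmetry, part (a), and (20) near $x=\pm1$, this ratio is at most $Ce^{-c|x|}$ for $m\le k\le D-m$. Here $C,c>0$ do not depend on $n$. The at most $2m$ other terms are $O(a_{n,m})$ by Theorem 1(a), so they obey a bound of the same form.

Riemann sums and dominated convergence now give convergence in distribution and convergence of all moments. ∎
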